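\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\Pq}{P^{\bf q}}
\newcommand{\surv}{\mathrm{survival}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\begin{document}

\begin{center}
{\large\bf A Kesten--Stigum Theorem for Branching Random Walks\\
in Space-Time Random Environment}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare the population of a branching random walk on $\Z^d$ with time-space
i.i.d.\ offspring laws to its quenched mean, which is the partition function of
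a directed polymer. When the free energy is positive, Comets and Yoshida showed
under two integrability conditions that both have the same exponential growth
rate on survival. We remove these conditions. Under an $L\log L$ condition, we
then show that the ratio of the two is tight in $(0,\infty)$ on survival, in
every dimension and for any strength of disorder. For $d=1$ the ratio has a
non-degenerate limit, and so do local ratios. The $L\log L$ condition is
necessary when the offspring means are bounded above and below. The proofs rest
on two facts about the polymer: its directional free energy has no conical
point, and the increments of its mean log-partition function are asymptotically
linear, uniformly in time.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We study a population on $\Z^d$ in which, at each time, every particle makes a
simple random walk step and is replaced by a random number of children. The law
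of this number depends on time and site in an i.i.d.\ way. This is the branching
random walk in random environment (BRWRE) of \cite{Bir03,BGK05}. Let $B_t$ be
the set of particles at time $t$, let $B_{t,x}$ be the set of those at $x$, and put
$\{\surv\}=\{B_t\neq\emptyset\text{ for all }t\}$.

Given the environment, the means $Z_t$ and $Z_{t,x}$ of $|B_t|$ and $|B_{t,x}|$
are partition functions of directed polymers in random environment (DPRE).
Comets and Yoshida \cite{CY11} proved, under integrability conditions, that
$|B_t|=Z_te^{o(t)}$ on survival when the free energy of the DPRE is positive.
Two finer questions remain:
\begin{gather}
\text{Is $|B_t|$ of the same order as $Z_t$?}\label{Q1}\\
\text{Do $|B_t|/Z_t$ and $|B_{t,x}|/Z_{t,x}$ have non-degenerate limits?}\label{Q2}
\end{gather}
For the total population, the answers are known to be positive when $|B_t|$,
divided by its \emph{annealed} mean, has a non-zero limit
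\cite[Proposition 2.2.2]{CY11}. See \cite{Yo08,HNY11} for this phase. If the
offspring mean is not constant, this never happens for $d=1,2$ \cite{CV06,La10},
and it fails in every dimension when the disorder is strong. The local part of
(\ref{Q2}) is left open in \cite[Section 2.2]{CY11}.

We answer (\ref{Q1}), in the sense of tightness, for every $d$ and in the whole
supercritical phase. For $d=1$ we also obtain the limits in (\ref{Q2}). The
difficulty is that $|B_t|/Z_t$ is not a martingale. The paths that carry $Z_t$
change with $t$, and they might begin with a long stretch in a direction where
the particles do not survive. Most of our work goes into excluding this.

\medskip
{\bf Notations.} $|x|$ is the $\ell^1$ norm on $\R^d$, $\N=\{0,1,\dots\}$, and
$X^-=\max(-X,0)$. Expectations are written $P[X]$, and $P[X:\cA]=P[X{\bf 1}_\cA]$.
Constants $c,C\in(0,\infty)$ may change from line to line. Results of
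\cite{CY11} are numbered as in its arXiv version.

\subsection{Backgrounds}

For a supercritical Galton--Watson process, the population divided by its mean
has a limit that is positive on survival if and only if the offspring law
satisfies $\sum_kq(k)k\ln k<\infty$ \cite{KS66}. If the offspring laws are
i.i.d.\ in time and constant in space, Athreya and Karlin \cite{AK71} obtained
such a limit, with the quenched mean, when $\sum_kq(k)k\ln k/\sum_kq(k)k$ is
integrable. Local limits for homogeneous branching random walks are due to
Biggins \cite{Big79}. In all these cases the limit is that of an explicit
martingale.

\subsection{The model}

Under $Q$, let ${\bf q}=(q_{t,x})$, $(t,x)\in\Z\times\Z^d$, be i.i.d.\ probability
measures on $\N$. The process starts at time $0$ with one particle at the origin.
A particle at $(t,x)$ jumps to a uniformly chosen neighbor of $x$, where it is
replaced at time $t+1$ by $k$ children with probability $q_{t,x}(k)$. Given
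${\bf q}$, all jumps and family sizes are independent. We write $\Pq$ for the law
given ${\bf q}$, and $P=\int Q(d{\bf q})\Pq$. Let $m_{t,x}=\sum_kkq_{t,x}(k)$, and
abbreviate $q=q_{0,0}$, $m=m_{0,0}$. As in \cite{CY11}, we assume throughout that
\begin{equation}\label{hyp}
Q[m+m^{-1}]<\infty .
\end{equation}

\subsection{The associated directed polymers}

Let $\LL=\{(t,x)\in\Z\times\Z^d: t+|x|\text{ is even}\}$ and
$\LL_0=\{x:(0,x)\in\LL\}$. For $a=(s,x)$ and $b=(t,y)$ in $\LL$, write $a\le b$
if $|y-x|\le t-s$, that is, if a nearest neighbor path leads from $a$ to $b$. We
call $t-s$ the \emph{duration} of $(a,b)$. Such a path $\gamma$ has weight
$\zeta(\gamma)=\prod_{u=s}^{t-1}(m_{u,\gamma_u}/2d)$, and we set
\[
Z(a,b)=\sum_{\gamma:a\to b}\zeta(\gamma),\qquad Z_t(a)=\sum_yZ(a,(t,y)).
\]
Then $Z_{t,x}=Z(0,(t,x))=\Pq[|B_{t,x}|]$ and $Z_t=Z_t(0)=\Pq[|B_t|]$. The polymer
measure $\mu_t(\gamma)=\zeta(\gamma)/Z_t$ is a law on paths $(S_u)_{u\le t}$ from
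the origin.

Let $\Delta=\{\theta\in\R^d:|\theta|\le1\}$. By \cite{CH04} and
\cite[Proposition 1.3.1]{CY11}, there is a bounded, concave, upper semi-continuous
function $\psi$ on $\Delta$, invariant under permutations and sign changes of the
coordinates, such that
\begin{equation}\label{Lambda}
\Lambda(t,x):=t\psi(x/t)=\lim_{k\to\infty}\tfrac1kQ[\ln Z_{kt,kx}]\ge Q[\ln Z_{t,x}]
\qquad\text{for }(t,x)\ge0 .
\end{equation}
Here $\Lambda(0,0)=0$. The free energy is
$\Psi=\lim_t\frac1tQ[\ln Z_t]=\psi(0)=\max\psi$. The known results on survival
and growth are as follows.

\begin{theorem}\label{T:known}
\begin{description}
\item[a)] \cite[Theorem 2.1.1, Proposition 2.2.1]{CY11}
$\limsup_t\frac1t\ln|B_t|\le\Psi$, $P$-a.s. The event $\{\Pq(\surv)>0\}$ has
$Q$-probability $0$ or $1$.
\item[b)] \cite[Theorem 2.1.1]{CY11} Suppose that $\Psi>0$ and
\begin{equation}\label{old}
Q\Big[\ln\frac1{1-q(0)}\Big]<\infty,\qquad
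Q\Big[\frac{\Pq[|B_{t,0}|\ln|B_{t,0}|]}{Z_{t,0}}\Big]<\infty\ \text{ for all even }t.
\end{equation}
Then $P(\surv)>0$, and $\frac1t\ln|B_t|\to\Psi$ a.s.\ on survival.
\item[c)] \cite{GM13} If $\Psi=0$, $Q(q(0)>0)>0$ and $Q(q(0)+q(1)<1)>0$, then
$P(\surv)=0$.
\end{description}
\end{theorem}

\section{The results}

\subsection{The population and its quenched mean}

We first note that both conditions in (\ref{old}) can be dropped.

\begin{theorem}[growth rate]\label{T:rate}
Suppose $\Psi>0$. Then $\Pq(\surv)>0$, $Q$-a.s., and
\[
\{\surv\}=\Big\{\lim_{t\to\infty}\tfrac1t\ln|B_t|=\Psi\Big\},\quad P\text{-a.s.}
\]
\end{theorem}

For the finer results, let $\kappa_j=\sum_{k\ge1}q(k)k(\ln k)^j$ and consider the
conditions
\begin{align}
Q[(1+m^{-1})\kappa_1]&<\infty,\label{L1}\\
Q[m^{-1}\kappa_{d+1}]&<\infty.\label{L2}
\end{align}

\begin{theorem}[order of magnitude]\label{T:order}
Let $d\ge1$.
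\begin{description}
\item[a)] Suppose $\Psi>0$, and either (\ref{L1}) or (\ref{L2}). Then
$(|B_t|/Z_t)_{t\ge0}$ is uniformly integrable under $P$, and
\begin{equation}\label{tight}
\lim_{\delta\to0}\ \inf_{t\ge0}\
P\big(\delta Z_t\le|B_t|\le\delta^{-1}Z_t\ \big|\ \surv\big)=1 .
\end{equation}
Moreover, $|B_t|/Z_t$ converges in $P$-probability if and only if
$\mu_t(S_1=e_1)$ converges in $Q$-probability.
\item[b)] Suppose $Q[(1+m)^{-1}\kappa_1]=\infty$. Then $|B_t|/Z_t\to0$ in
$P$-probability. The same holds for $|B_{t,y_t}|/Z_{t,y_t}$, for any deterministic
sequence with $(t,y_t)\ge0$.
\end{description}
\end{theorem}

For $d=1$, we will see that $\psi$ is differentiable on $(-1,1)$. We then let
$F(\theta)=\{\theta'\in(-1,1):\psi'(\theta')=\psi'(\theta)\}$. This is the largest
interval containing $\theta$ on which $\psi$ is affine. It is $\{\theta\}$ if
$\psi$ is strictly concave.

\begin{theorem}[global and local limits]\label{T:limit}
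Let $d=1$ and $\Psi>0$, and suppose either (\ref{L1}) or (\ref{L2}). Let
$\theta\in(-1,1)$ be such that $\psi>0$ on $F(\theta)$, which is always true for
$\theta=0$. Then there is a random variable $M(\theta)$ such that
\[
\Pq[M(\theta)]=1\quad Q\text{-a.s.},\qquad \{M(\theta)>0\}=\{\surv\}\quad P\text{-a.s.},
\]
and
\[
\lim_{t\to\infty}\frac{|B_t|}{Z_t}=M(0),\qquad
\lim_{t\to\infty}\frac{|B_{t,y_t}|}{Z_{t,y_t}}=M(\theta)\qquad\text{in }L^1(P),
\]
for every deterministic sequence with $(t,y_t)\ge0$ and $y_t/t\to\theta$. Under
(\ref{L2}), both limits also hold $P$-a.s.
\end{theorem}

{\bf Remarks: 1)} Exclude the trivial case where $q(1)=1$ a.s. Then Theorems
\ref{T:known} and \ref{T:rate} show, under (\ref{hyp}) alone, that $P(\surv)>0$ if
and only if $\Psi>0$. Indeed, since $Q[\ln m]\le\Psi\le\ln Q[m]$, the side
conditions of Theorem \ref{T:known}(c) hold when $\Psi=0$.

{\bf 2)} Condition (\ref{L1}) is the Kesten--Stigum condition for the averaged
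offspring law together with the Athreya--Karlin condition. If $c\le m\le C$ and
$\Psi>0$, Theorem \ref{T:order} is an exact dichotomy: (\ref{tight}) holds if and
only if $P[|B_1|\ln|B_1|]<\infty$. If $\ln m$ is unbounded, there is a gap between
(a) and (b). For Poisson or geometric offspring laws, (\ref{L2}) follows from
(\ref{hyp}).

{\bf 3)} The condition on $\theta$ in Theorem \ref{T:limit} holds in a neighborhood
of $0$, since the tangent to $\psi$ at a small $\theta$ is positive on $[-1,1]$.
A direction $\theta\in(-1,1)$ with $\psi(\theta)>0$ is left out only if it lies in
an affine piece of $\psi$ that reaches the value $0$. No such piece is expected to
exist, but we do not prove this.

{\bf 4)} For $d\ge2$ we do not prove that $|B_t|/Z_t$ converges. By Theorem
\ref{T:order}(a), convergence in probability is equivalent to the existence of the
infinite-volume polymer measure as a limit in probability. To our knowledge this
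is open in strong disorder.

\subsection{More on the directed polymer}

The next two theorems are the main tools. They need only (\ref{hyp}), and they
hold for any sign of $\Psi$.

\begin{theorem}[no conical point]\label{T:cone}
At every interior point of $\Delta$, the superdifferential of $\psi$ has empty
interior. In particular, $\psi$ is differentiable at $0$ for every $d$, and on
$(-1,1)$ for $d=1$.
\end{theorem}

\begin{theorem}[estimates uniform in the length]\label{T:unif}
\begin{description}
\item[a)] $\big|Q[\ln Z_t]-Q[\ln Z_{t-\ell}]-\Psi\ell\big|\le C\ell^{6/7}$ for all
$1\le\ell\le t$.
\item[b)] $\sup_tQ\big[|\ln Z_t(0,x)-\ln Z_t|\big]=o(|x|)$ as $x\to\infty$ in $\LL_0$.
\item[c)] For each $\e>0$, the following variables, indexed by $t\in\N$, are tight:
\[
\max\big\{e^{(\Psi-\e)s}Z_t(s,x)/Z_t\ :\ (s,x)\ge0,\ s\le t\big\}.
\]
\end{description}
\end{theorem}

{\bf Remarks: 1)} Differentiability of the limit shape was recently obtained for
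planar first-passage percolation with Gamma weights in \cite{OAI26}. Janjigian,
Rassoul-Agha and Sepp\"al\"ainen \cite{JRS26} adapted that argument to planar
last-passage percolation with general weights. These results are planar and at
zero temperature, so we give a complete proof of Theorem \ref{T:cone}. Its outline
(crossings of thin tubes, a characteristic length, passage from fixed to arbitrary
endpoints) is already in these works.

{\bf 2)} Superadditivity gives the lower bound in Theorem \ref{T:unif}(a), but it
gives the upper bound only on average over $t$. To reach every $t$, we use an
inequality of Kneser \cite{Kn51} and Stach\'o \cite{St76} for volumes of parallel sets.

\section{Preliminaries}

\subsection{Restarting the BRWRE}

Let $\cF_s$ be generated by the environment, the jumps and the family sizes at
times in $[0,s)$, and let $\cF_\infty=\bigvee_s\cF_s$. Choose a particle of $B_s$
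in an $\cF_s$-measurable way. Under $P(\cdot\,|\cF_s)$, its descendants and the
shifted environment form a copy of the original model. We use this together with
the following immediate consequence of L\'evy's zero-one law.

\begin{lemma}\label{L:restart}
Let $\cA\in\cF_\infty$ and $\delta>0$. If for infinitely many $s$ we have
$P(\cA|\cF_s)\ge\delta$ on $\{B_s\ne\emptyset\}$, then $\cA$ occurs a.s.\ on survival.
\end{lemma}

\subsection{Complements on DPRE}

The following estimates are of a standard type. They are proved in the appendix.

\begin{lemma}\label{L:conc}
\begin{description}
\item[a)] Let $\Gamma$ be a finite non-empty set of paths from time $s$ to time
$s+n$. Let $X=\ln\sum_{\gamma\in\Gamma}c_\gamma\zeta(\gamma)$, with deterministic
$c_\gamma>0$. Then $Q[e^{\lambda(X-Q[X])}]\le e^{C\lambda^2n}$ for $|\lambda|\le1/2$.
In particular, $\|X-Q[X]\|_4\le C\sqrt n$.
\item[b)] $Q\big[\max_{x:(n,x)\ge0}|\ln Z_{n,x}-\Lambda(n,x)|\big]\le Cn^{3/4}$.
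\item[c)] Let $E_N$ be the event that $|\ln Z(a,b)-\Lambda(b-a)|\le N^{7/9}$ for all
$a\le b$ in $[-N^{6d+5},N^{6d+5}]^{d+1}$ with duration at most $N$. Then
$Q(E_N^c)\le C\exp(-N^{1/4})$.
\end{description}
\end{lemma}

The next lemma controls the environment along the polymer. We write $Q_v$ for
integration over $q_v$ alone.

\begin{lemma}\label{L:site}
Let $\mu$ be the probability on $\Gamma$ proportional to $\zeta$. Suppose that
$\gamma\in\Gamma$ visits the time-space point $v$ before its final time. Then for
measurable $\varphi\ge0$,
\[
c\,Q[(m\wedge1)\varphi(q)]\le\frac{Q_v[\mu(\gamma)\varphi(q_v)]}{Q_v[\mu(\gamma)]}
\le C\,Q[(m\vee1)\varphi(q)],
\]
where $c$ and $C$ depend only on the law of $m$.
\end{lemma}

Proof: As a function of $m_v$, $\mu(\gamma)$ is proportional to
$m_v/(\alpha m_v+1-\alpha)$ for some $\alpha\in(0,1]$. This quantity lies between
$m_v\wedge1$ and $m_v\vee1$. \qed

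For $d=1$ we will use the Busemann functions of Janjigian and Rassoul-Agha. In our
coordinates their result reads as follows.

\begin{theorem}\label{T:JR}
\cite[Theorem 3.8 and Section 4]{JR20}
Let $d=1$. Suppose that $\psi$ is differentiable on $(-1,1)$, and fix
$\theta\in(-1,1)$. Then $F(\theta)$ is a compact subset of $(-1,1)$, and there are
finite random variables $b^\theta(a)$, $a\in\LL$, such that $Q$-a.s.\ the following hold.
\begin{description}
\item[a)] $Z(a,(t,y_t))/Z_{t,y_t}\to e^{-b^\theta(a)}$ for all $a$ and all sequences
$(t,y_t)\ge0$ such that ${\rm dist}(y_t/t,F(\theta))\to0$.
\item[b)] $b^\theta(s,x)=s\psi(\theta)+\psi'(\theta)(x-s\theta)+o(s)$ as $s\to\infty$,
uniformly in $|x|\le s$.
\end{description}
\end{theorem}

In \cite{JR20}, $\ln m$ is assumed to be non-constant and to have a moment of order
larger than $2$. The moment condition follows from (\ref{hyp}). If $m$ is constant,
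the statement is a computation with binomial coefficients, which gives
$e^{-b^\theta(s,x)}=m^{-s}(1+\theta)^{(s+x)/2}(1-\theta)^{(s-x)/2}$.

\section{Proofs}

\subsection{Proof of Theorem \ref{T:rate}}

As in \cite{CY11}, we embed a branching process without spatial structure. We let
it follow a path that avoids the sites where truncation is costly.

Fix $\e\in(0,\Psi/3)$ and a large even $T$. A \emph{coarse path} is a sequence
$a_j=(jT,x_j)$ with $x_0=0$ and $x_{j+1}-x_j=\pm2e_1$. By Lemma \ref{L:conc}(b),
$Q[\ln Z(a_j,a_{j+1})]\ge(\Psi-\e)T$. By Lemma \ref{L:conc}(a), for $T$ large, a given
coarse path violates
\begin{equation}\label{coarse}
\prod_{j<n}Z(a_j,a_{j+1})\ge e^{(\Psi-2\e)nT}
\end{equation}
with probability at most $8^{-n}$. So (\ref{coarse}) holds for all $n$ and all coarse
paths with probability at least $2/3$.

Call a coarse vertex \emph{open} if $\sum_{k\le L}kq_v(k)\ge e^{-\e}m_v$ for all $v$
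that can be reached from it in fewer than $T$ steps. This percolation has a fixed
range of dependence, and its density tends to $1$ as $L\to\infty$. By \cite{LSS97},
for large $L$ there is an infinite open coarse path with probability at least $2/3$.

Fix an environment with both properties, and fix such a path. Remove all families
of size larger than $L$, and at each time $jT$ remove the particles that are not at
$x_j$. Under $\Pq$, the numbers $N_j$ of particles left at $a_j$ form a branching
process in a varying environment, with offspring at most $L^T$. Its means satisfy
$\Pi_j:=\Pq[N_j]\ge e^{(\Psi-3\e)jT}$. The $j$-th increment of the martingale
$N_j/\Pi_j$ has variance at most $L^T/\Pi_j$, so the martingale is bounded in $L^2$.
Hence the event
\[
\cA_u=\Big\{\liminf_{j\to\infty}e^{-(\Psi-3\e)jT}|B_{jT+u}|>0\Big\}
\]
has positive $P$-probability for $u=0$. For $s\equiv u$ mod $T$ we have
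$P(\cA_u|\cF_s)\ge P(\cA_0)$ on $\{B_s\ne\emptyset\}$. By Lemma \ref{L:restart}, all
the $\cA_u$ occur a.s.\ on survival. We let $\e\to0$ and use Theorem
\ref{T:known}(a). \qed

\subsection{Proof of Theorem \ref{T:cone}}

The superdifferential at $0$ is convex and invariant under permutations and sign
changes. It is therefore $\{0\}$ or has an interior point. For $d=1$, every
superdifferential is an interval. So it suffices to prove the first assertion. If
$m$ is constant, then $\ln m-\psi$ is the rate function of the simple random walk,
which is smooth inside $\Delta$. We therefore assume that $m$ is not constant.

Suppose that $|\theta|<1$ and that $h$ is an interior point of the superdifferential
at $\theta$. Constants may now depend on $\theta$ and $h$. For $a=(t,x)$, let
\[
\bar a=x-t\theta,\qquad g(a)=t\psi(\theta)+h\cdot\bar a,\qquad J(a)=g(a)-\Lambda(a).
\]
By concavity, $J(t,t\theta+z)$ decreases to a limit $\sigma(z)$ as $t\to\infty$. The
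function $\sigma$ is positively homogeneous and Lipschitz. Since $h$ is interior,
and $\psi$ is bounded on $\Delta$ and Lipschitz near $\theta$, there is
$c_0\in(0,1]$ such that for $a\ge0$,
\begin{equation}\label{sigma}
c_0|\bar a|\le\sigma(\bar a)\le J(a)\le C|\bar a|,\qquad
J(a)=\sigma(\bar a)+o(|\bar a|)\ \text{ as }|\bar a|/t\to0 .
\end{equation}
In this subsection, the weight of each path from $a$ to $b$ is multiplied by
$e^{-g(b-a)}$. The log-partition function becomes $G(a,b)=\ln Z(a,b)-g(b-a)$. It is
superadditive, its $L^4$ norm is at most $C$ times the duration, and by (\ref{Lambda}),
\begin{equation}\label{meanG}
Q[G(a,b)]\le-\sigma(\bar b-\bar a)\le0 .
\end{equation}

A \emph{tube} is a set $T(z,w)=\{a\in\LL:|\bar a-z|\le w\}$ with $z\in\R^d$. Widths
$w$ will always be large. Since $|\theta|<1$, every point of $\LL$ lies on a
bi-infinite path along which $\bar a$ varies by at most $C$. We call such a path
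\emph{straight}. Let $G_T(a,b)$ be defined like $G(a,b)$, using only paths in $T$.
Let $Y_T(s,t)$ be the logarithm of the total weight of all paths in $T$ from time
$s$ to time $t$. It increases with $T$, and $Y_T(s,u)\le Y_T(s,t)+Y_T(t,u)$.

We say that $T=T(z,w)$ is \emph{blocked} in a time interval $I$ if $Y_T(s,t)<-w$ for
some $s<t$ in $I$. Define
\[
n(w)=\min\{n: Q(T(0,w)\text{ is blocked in }[0,n])\ge1/2\},
\]
which is non-decreasing in $w$. Given $z$ and $s$, some $v\in\LL$ at time $s$ has
$|\bar v-z|\le C$. Then $T(z,w/2)\subset T(0,w)+v\subset T(z,2w)$, and so
\begin{equation}\label{block}
\begin{split}
&Q\big(T(z,w/2)\text{ is blocked in }[s,s+n(w)]\big)\ge1/2,\\
&Q\big(T(z,2w)\text{ is blocked in }[s,s+n(w)-1]\big)\le1/2 .
\end{split}
\end{equation}
We will show that $n(w)$ grows at least like $w^{9/8}$, whereas a conical point
forces almost linear growth.

\step{Step 1: $w^{9/8}/10\le n(w)\le Cw^{6d+4}$.}

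Let $T=T(0,w)$ and $0\le s<t\le n\le w^{9/8}/10$. Take a straight path through $0$,
and cut its part between times $s$ and $t$ into at most $5n/w+1$ pieces of duration
at most $w/4$. All paths joining the ends of one piece stay in $T$. Hence, on
$E_{w^{9/8}}$,
\[
Y_T(s,t)\ge-(5n/w+1)(w^{7/8}+C)\ge-w .
\]
This proves the lower bound.

For the upper bound, let $n=\lceil w^{3d+4}\rceil$ and $Y=Y_T(0,n)$. Take
$a_0,b_0\in T$ at times $-\lceil Cw\rceil$ and $n+\lceil Cw\rceil$, with $C$ so large
that $a_0\le a$ and $b\le b_0$ for all $a,b\in T$ at times $0$ and $n$ respectively.
Then
\[
G(a_0,b_0)\ge Y+\min_aG(a_0,a)+\min_bG(b,b_0).
\]
By (\ref{meanG}) and Lemma \ref{L:conc}, this gives $Q[Y]\le Cw$.

We bound the variance from below, in the spirit of \cite{NP95}. Let $v$ range over
the at most $Cnw^d$ points of $T$ with times in $[0,n)$. As a function of $m_v$, $Y$
is a constant plus $\ln(\alpha_vm_v+1-\alpha_v)$, where $\alpha_v\in[0,1]$ does not
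depend on $m_v$. The fraction of the weight carried by paths through $v$ is at most
$\alpha_v(m_v\vee1)$. These fractions add up to $n$, so $\sum_vQ[\alpha_v]\ge cn$.
Choose a bounded non-decreasing $\varphi$ such that $\varphi(m)$ is centered and not
constant. Since $\partial Y/\partial m_v\ge\alpha_v/(m_v\vee1)$, we have
$Q_v[Y\varphi(m_v)]\ge c\alpha_v$. Thus the covariance of $Y$ and
$\sum_v\varphi(m_v)$ is at least $cn$. By the Schwarz inequality, $X=Y-Q[Y]$ satisfies
$Q[X^2]\ge cnw^{-d}$. By H\"older's inequality and Lemma \ref{L:conc}(a),
\[
2Q[X^-]=Q[|X|]\ge Q[X^2]^{3/2}Q[X^4]^{-1/2}\ge cn^{1/2}w^{-3d/2}\ge cw^2 .
\]
As $Q[X^2]\le Cn$, the Paley--Zygmund inequality gives $Q(Y<-w)\ge cw^{-3d}$. The upper
bound follows by using $Cw^{3d}$ consecutive, independent time intervals of length $n$.

\step{Step 2: choice of scales.} There are $K<\infty$ and a sequence $W\to\infty$ such
that, for fixed powers of two $\delta\le1\le R$ and large $W$,
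\begin{equation}\label{scales}
n(RW)\ge R^{17/16}n(W),\qquad n(\delta W)\ge\delta^Kn(W).
\end{equation}
Indeed, by Step 1, $\beta_j=\log_2n(2^j)-17j/16$ satisfies
$j/16-C\le\beta_j\le C_1j$ for $j\ge j_0$. Let $j_N$ minimize
$\beta_j+3C_1\max(N-j,0)$ over $j\ge j_0$. Comparison with $j=N$ shows that $j_N>N/2$
for large $N$. By minimality, $\beta_{j_N+i}\ge\beta_{j_N}$ and
$\beta_{j_N-i}\ge\beta_{j_N}-3C_1i$. So we may take $W=2^{j_N}$.

From now on $W\to\infty$ along this sequence, $n=n(W)$, and $E=E_{W^{9/8}}$. All points
used below have coordinates $O(n)$, so they lie in the box that defines $E$. Thus
\begin{equation}\label{onE}
|G(a,b)+J(b-a)|\le W^{7/8}\quad\text{on $E$, if the duration is at most }W^{9/8}.
\end{equation}

\step{Step 3: the cost of waiting.} Fix $\delta\in(0,1]$ and let $w=\delta W$. Let
$1\le k\le W^{1/9}$, and let $I$ be an interval of length less than $n(w)$. We claim that
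on $E$, outside an event of probability $2^{-k}$,
\begin{equation}\label{wait}
G_{T(z,Ckw)}(a,b)\ge-Ckw\quad\text{for all $a\le b$ in $T(z,w)$ with times in }I.
\end{equation}
Here $C$ does not depend on $\delta$ or $k$.

The tubes $T(z+5iwe_1,2w)$, $1\le i\le k$, are disjoint. By (\ref{block}), with
probability at least $1-2^{-k}$ one of them, say $T'$, is not blocked in $I$. Let $s,t$
be the times of $a,b$, and let $u=\lceil8kw/(1-|\theta|)\rceil=o(W^{9/8})$. If
$t-s\le2u$, then all paths from $a$ to $b$ stay in $T(z,Ckw)$, and (\ref{wait}) follows
from (\ref{sigma}) and (\ref{onE}). Otherwise, $a$ can be joined to every point of $T'$
at time $s+u$, and every point of $T'$ at time $t-u$ can be joined to $b$. For the same
reasons, these connections stay in $T(z,Ckw)$ and have $G\ge-Ckw$. Since
$Y_{T'}(s+u,t-u)\ge-2w$, the claim follows.

For fixed $L\ge1$, call $(a,b)$ an \emph{$L$-pair} if $a\le b$ and both points are in
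$T(0,LW)$, with times in $[-Ln,Ln]$. Then
\begin{equation}\label{negpart}
\|G(a,b)^-\|_2\le C_LW\quad\text{for all $L$-pairs.}
\end{equation}
This is clear for durations at most $C_LW$. Otherwise, join $a$ in time $C_LW$ to a
straight path through $b$, and cut the rest of that path into at most $C_L$ pieces of
duration less than $n$. For each piece, (\ref{wait}) with $\delta=1$ gives
$Q(G<-CkW)\le2^{-k}+Q(E^c)$ for $k\le W^{1/9}$, while $\|G\|_4\le Cn$ is polynomial in
$W$. Hence $\|G^-\|_2\le CW$ for each piece, and (\ref{negpart}) follows by
superadditivity.

\step{Step 4: an upper bound for fixed endpoints.} For fixed $L$ and $\e>0$, uniformly
over $L$-pairs,
\begin{equation}\label{fixed}
Q\big(G_{T(0,LW)}(a,b)>-\sigma(\bar b-\bar a)+\e W\big)\longrightarrow0 .
\end{equation}
The reason is that, at a conical point, a path can choose among many parallel tubes at
no extra cost.

Suppose that the probability is at least $\rho>0$ along a subsequence. Write
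$\bar b-\bar a=|\bar b-\bar a|e$ with $|e|=1$. Take $v\in\LL$ at time $0$ with
$\bar v=3LWe+O(1)$, and $u\in\LL$ at time $\lfloor W^{10/9}\rfloor$ with $\bar u=O(1)$.
Fix an integer $k$, and put $a'=a-u$ and $b'=b+kv+u$. By (\ref{sigma}) and (\ref{onE}),
we have on $E$, for all $0\le i\le k$,
\[
G(a',a+iv)+G(b+iv,b')\ge-3LkW\sigma(e)-o(W).
\]
By homogeneity, $\sigma(\bar b'-\bar a')=\sigma(\bar b-\bar a)+3LkW\sigma(e)+O(1)$. So,
with $X_i=G(a+iv,b+iv)+\sigma(\bar b-\bar a)$,
\[
G(a',b')+\sigma(\bar b'-\bar a')\ge\max_{0\le i\le k}X_i-o(W)\quad\text{on }E.
\]
All these variables have $L^2$ norms polynomial in $W$, so $E^c$ contributes $o(1)$ to
their means. By (\ref{meanG}), we get $Q[\max_iX_i]\le o(W)$.

On the other hand, the tubes $T(0,LW)+iv$ are disjoint. By independence,
$\max_iX_i>\e W$ outside an event of probability $(1-\rho)^k$. Also
$\max_iX_i\ge-G(a,b)^-$. By (\ref{negpart}),
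\[
Q[\max_iX_i]\ge\big(1-(1-\rho)^k\big)\e W-C_L(1-\rho)^{k/2}W .
\]
For large $k$ this is a contradiction.

\step{Step 5: an upper bound for all endpoints.} For fixed $L$ and $\e>0$, with
probability tending to $1$,
\begin{equation}\label{all}
G_{T(0,LW)}(a,b)\le-\sigma(\bar b-\bar a)+\e W\quad\text{for all $L$-pairs.}
\end{equation}
Let $\delta$ be a small power of two and $w=\delta W$. Cover $[-Ln,Ln]$ by intervals of
length $\lfloor n(w)/3\rfloor$, and cover $T(0,LW)$ by tubes $T(z,w)$ with $|z|\le LW$.
By (\ref{scales}), this can be done with at most $C_L\delta^{-K-d}$ cells, a cell being
the part of one tube over one interval. Prolong each cell by $\lfloor n(w)/4\rfloor$ in
both time directions, and fix a point at each end of the prolonged cell. For a point $a$
of the cell, denote these two points by $a^-$ and $a^+$. Since $n(w)/w\to\infty$, we have
$a^-\le a\le a^+$.

Let $T'=T(0,(L+1)W)$. Apply (\ref{wait}) with $k=\lceil\delta^{-1/2}\rceil$ to all the
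prolonged cells. With probability at least $1-C_L\delta^{-K-d}2^{-k}-o(1)$, all the
variables $G_{T'}(a^-,a)$ and $G_{T'}(b,b^+)$ are at least $-C\delta^{1/2}W$. In that case
\[
G_{T(0,LW)}(a,b)\le G_{T'}(a^-,b^+)+C\delta^{1/2}W\quad\text{for all $L$-pairs.}
\]
The pairs $(a^-,b^+)$ are $(L+1)$-pairs, and their number stays bounded as $W\to\infty$.
So (\ref{fixed}), with $\e/2$, applies to all of them at once. Replacing $(a^-,b^+)$ by
$(a,b)$ changes the term $\sigma$ by at most $C\delta W$. We get (\ref{all}) by letting
$W\to\infty$ and then $\delta\to0$.

\step{Step 6: the contradiction.} Fix a large power of two $R$. Let $T=T(0,RW)$ and
$c_1=c_0/8$. Take at most $(CR)^d$ \emph{thin} tubes $T(z,W/2)$ whose centers form a
$W/4$-net of $\{|z|\le RW\}$. Let $j=\lceil R/c_1\rceil+1$, and choose an integer
$k\le C\ln R$ with $j(CR)^d2^{-k}\le1/4$. Divide $[0,jkn]$ into $j$ periods of length
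$kn$. By (\ref{block}) and independence in time, with probability at least $3/4$ every
thin tube is blocked in every period. For large $W$, with probability at least $1/2$ this
holds together with (\ref{all}) for $L=jk\ge R$ and $\e=c_1/4$. We work on that event.

By (\ref{all}), $Y_T(s,t)\le\e W+O(\ln W)$ for $0\le s\le t\le jkn$. Consider the paths in
$T$ over one period.
\begin{itemize}
\item A path on which $\bar a$ stays within $W/4$ of its initial value lies in a thin
tube. Split these paths at the two times that block that tube. The logarithm of their
total weight is at most $-W/2+2\e W+O(\ln W)$.
\item Any other path starts at some $a$ and visits some $b$ with $|\bar b-\bar a|>W/4$.
There are polynomially many such pairs. By (\ref{all}) and (\ref{sigma}), the logarithm
of the total weight of these paths is at most $-c_0W/4+2\e W+O(\ln W)$.
\end{itemize}
So $Y_T\le-c_1W$ over each period, and $Y_T(0,jkn)\le-jc_1W<-RW$. Thus $T$ is blocked in
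$[0,jkn]$ with probability at least $1/2$. This means that
\[
n(RW)\le jk\,n(W)\le CR\ln R\cdot n(W),
\]
with $C$ independent of $R$. For large $R$, this contradicts (\ref{scales}). \qed

\subsection{Proof of Theorem \ref{T:unif}}

Let $f(t)=Q[\ln Z_t]-\Psi t$. By Jensen's inequality, $f$ is superadditive and
$|f(t+1)-f(t)|\le C$. Together with Lemma \ref{L:conc}(b), this gives
\begin{equation}\label{f}
-Ct^{3/4}\le f(t)\le0 .
\end{equation}
Let $I=\Psi-\psi\ge0$. In this subsection, $J(r,z)=rI(z/r)$ for $|z|\le r$ and
$J(r,z)=\infty$ otherwise. The function $J$ is subadditive, even in $z$, and
non-increasing in $r$.

\step{Proof of (a).} The bound $f(t)-f(t-\ell)\ge f(\ell)\ge-C\ell^{3/4}$ is clear. For
the upper bound, fix $\tau\in\N$ and set
\[
u(y)=\ln Z_\tau(0,y)-\Psi\tau,\qquad U_r(x)=\max_{y\in\LL_0}\{u(y)-J(r,x-y)\},\quad x\in\R^d .
\]
Let $\Phi(r)$ be the average of $Q[U_r(x)]$ over the fundamental cell
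$[0,2)\times[0,1)^{d-1}$ of $\LL_0$. For real $r\ge4d$, it is finite and non-decreasing.

For even $r$, we have $Z_{\tau+r}=\sum_yZ_{r,y}Z_{\tau+r}(r,y)$, with at most $(2r+1)^d$
terms. So Lemma \ref{L:conc}(b) gives $|Q[U_r(0)]-f(\tau+r)|\le Cr^{3/4}$. By
subadditivity of $J$, $U_{r-2d}(0)-C\le U_r(x)\le U_{r+2d}(0)+C$ on the cell. Therefore
\begin{equation}\label{Phi}
|\Phi(r)-f(\tau+r)|\le Cr^{3/4}\quad\text{for all integers }r\ge4d,
\end{equation}
with $C$ independent of $\tau$.

We next prove a stationary version of Kneser's inequality, by the classical argument:
\begin{equation}\label{kneser}
\Phi(\lambda\beta)-\Phi(\lambda\alpha)\le\lambda^{d+1}\big(\Phi(\beta)-\Phi(\alpha)\big),
\qquad 4d\le\alpha\le\beta,\ \lambda\ge1 .
\end{equation}
The set $\mathcal K=\{(z,h)\in\Delta\times\R:h\le-I(z)\}$ is closed and convex, and it
contains $0$. Its gauge $\rho(\xi)=\inf\{r>0:\xi\in r\mathcal K\}\in[0,\infty]$ is
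subadditive and positively homogeneous. With $p_y=(y,u(y))$, the region on or below the
graph of $U_r$ is
\[
\bigcup_y(p_y+r\mathcal K)=\{\xi\in\R^{d+1}:\min_y\rho(\xi-p_y)\le r\}.
\]
Let $V_y(\alpha,\beta)$ be the set of $\xi$ for which this minimum lies in
$(\alpha,\beta]$ and $y$ is the lexicographically first minimizer. These sets partition
the region between the graphs of $U_\alpha$ and $U_\beta$. By stationarity,
\[
2\big(\Phi(\beta)-\Phi(\alpha)\big)=Q[{\rm vol}\,V_0(\alpha,\beta)].
\]
Let $\xi\in V_0(\lambda\alpha,\lambda\beta)$ and $\xi'=p_0+(\xi-p_0)/\lambda$. For every $y$,
\[
\rho(\xi'-p_y)\ge\rho(\xi-p_y)-(1-\lambda^{-1})\rho(\xi-p_0)
\ge\lambda^{-1}\rho(\xi-p_0)=\rho(\xi'-p_0),
\]
and the second inequality is strict if $y$ precedes $0$. So $\xi'\in V_0(\alpha,\beta)$.
The map $\xi\mapsto\xi'$ divides volumes by $\lambda^{d+1}$, which proves (\ref{kneser}).

We may assume that $\ell$ is so large that $L=\lceil\ell^{8/7}\rceil\ge2\ell+4d$. Put
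$D(\ell)=(f(t)-f(t-\ell))/\ell$. If $t<L$, then $D(\ell)\le C\ell^{-1/7}$ by (\ref{f}).
If $t\ge L$, take $\tau=t-L$, $\lambda=L/(L-\ell)$, $\beta=L-\ell$ and
$\alpha=(L-\ell)^2/L\ge L-2\ell$. Then (\ref{kneser}) gives
\[
\Phi(L)-\Phi(L-\ell)\le(1+C\ell/L)\big(\Phi(L-\ell)-\Phi(L-2\ell)\big).
\]
By (\ref{Phi}), and since $f$ has bounded increments,
\[
f(t)-2f(t-\ell)+f(t-2\ell)\le C\ell^2/L+CL^{3/4}\le C\ell^{6/7}.
\]
In other words, $D(\ell)\le D(2\ell)+C\ell^{-1/7}$. We double $\ell$ until the case $t<L$
is reached. Summing the geometric series gives $D(\ell)\le C\ell^{-1/7}$.

\step{Proof of (b).} Let $\ell=2\lceil|x|^{9/8}\rceil$. If $t<\ell$, Lemma
\ref{L:conc}(a) gives the bound $C\sqrt\ell=o(|x|)$. If $t\ge\ell$, consider, for
$y\in\{0,x\}$,
\[
X_y=\ln Z_t(0,y)-\ln Z_t(\ell,x)-\Psi\ell\ \ge\ \ln Z((0,y),(\ell,x))-\Psi\ell .
\]
Its mean is $f(t)-f(t-\ell)$. By (a) and Lemma \ref{L:conc}(b),
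\[
Q[|X_y|]=Q[X_y]+2Q[X_y^-]\le C\ell^{6/7}+2\ell I(x/\ell).
\]
The first term is $O(|x|^{27/28})$. The second is $o(|x|)$, because $I(\theta)=o(|\theta|)$
by Theorem \ref{T:cone}. Finally, $\ln Z_t(0,x)-\ln Z_t=X_x-X_0$.

\step{Proof of (c).} Choose $\delta\in(0,1)$ such that $I(\theta)\le\e/3$ for
$|\theta|\le\delta$. Choose a finite set $\mathcal V\subset\LL_0\setminus\{0\}$ whose
directions are $\delta/2$-dense in the unit sphere. Let $\delta'>0$. For $v\in\mathcal V$
and an integer $\ell\ge1$, the sequence $k\mapsto\ln Z_t(0,k\ell v)$ has stationary
increments. By the maximal ergodic inequality,
\[
Q\Big(\ln Z_t(0,k\ell v)-\ln Z_t>\tfrac\e3k\ell|v|\text{ for some }k\ge1\Big)
\le\frac{3Q[|\ln Z_t(0,\ell v)-\ln Z_t|]}{\e\ell|v|}.
\]
By (b), we can fix $\ell$ so that the sum of these probabilities over $v$ is at most
$\delta'$ for all $t$. Then take $s_0$ so large that $\sum_{s\ge s_0}Q(E_s^c)\le\delta'$
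and that, for $s\ge s_0$, the following two statements hold. First, $s^{7/9}\le\e s/3$.
Second, every $x$ with $|x|\le s$ is within distance $\delta s$ of a point $y=k\ell v$
with $k\ge0$, $v\in\mathcal V$ and $|y|\le s$.

With probability at least $1-2\delta'$, we then have, for all $(s,x)\ge0$ with
$s_0\le s\le t$,
\[
\ln Z_t(s,x)\le\ln Z_t(0,y)-\ln Z((0,y),(s,x))\le\ln Z_t-(\Psi-\e)s .
\]
For the finitely many points with $s<s_0$, we use $Z_t(s,x)/Z_t\le1/Z_{s,x}$. \qed

\subsection{Approximation by early generations}\label{S:early}

We treat global and local ratios together. Let $H_t$ be either $\Z^d$ or a deterministic
singleton $\{y_t\}$ with $(t,y_t)\ge0$. For $s\le t$ and $(s,x)\ge0$, set
\[
M_t=\frac{\sum_{y\in H_t}|B_{t,y}|}{\sum_{y\in H_t}Z_{t,y}},\qquad
r_t(s,x)=\frac{\sum_{y\in H_t}Z((s,x),(t,y))}{\sum_{y\in H_t}Z_{t,y}},
\]
and
\[
M_{s,t}=\Pq[M_t|\cF_s]=\sum_x|B_{s,x}|\,r_t(s,x).
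\]
Let $\mu^H_t=\mu_t(\cdot\,|S_t\in H_t)$. Then $Z_{s,x}r_t(s,x)=\mu_t^H(S_s=x)\le1$, and hence
\begin{equation}\label{dom}
\sup_{t\ge s}M_{s,t}\le\sum_{x:(s,x)\ge0}|B_{s,x}|/Z_{s,x}\in L^1(P).
\end{equation}

\begin{lemma}\label{L:early}
Suppose that for a constant $\eta>0$ and variables $A_t=A_t({\bf q})\ge1$,
\begin{equation}\label{star}
r_t(s,x)\,(1\wedge Z_{s,x})\le A_te^{-2\eta s}\quad\text{for all }(s,x)\ge0,\ s\le t.
\end{equation}
\begin{description}
\item[a)] If $(A_t)$ is tight and (\ref{L1}) or (\ref{L2}) holds, then
$\lim_{s\to\infty}\sup_{t\ge s}P[|M_t-M_{s,t}|]=0$.
\item[b)] If $\sup_tA_t<\infty$ a.s.\ and (\ref{L2}) holds, then
$\lim_{s\to\infty}\sup_{t\ge s}|M_t-M_{s,t}|=0$, $P$-a.s.
\end{description}
\end{lemma}

Proof: For $(u,x)\ge0$ and $|y-x|=1$, let $\xi_{u,x,y}$ be the number of children at $y$
of the particles in $B_{u,x}$, minus its conditional mean $|B_{u,x}|m_{u,x}/2d$. Then
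\begin{equation}\label{telescope}
M_t-M_{s,t}=\sum_{u=s}^{t-1}\sum_{x,y}r_t(u+1,y)\,\xi_{u,x,y}.
\end{equation}
Put $z=Z_{u,x}m_{u,x}/2d\le Z_{u+1,y}$ and
$\tau_{u,x}=m_{u,x}^{-1}\sum_{k>e^{\eta u}}kq_{u,x}(k)$. Split $\xi_{u,x,y}=\xi'+\xi''$
into the centered contributions of the families of size at most $e^{\eta u}$ and of the
larger families. By conditional independence, $\Pq[(\xi')^2]\le e^{\eta u}z$. Also
$\Pq[|\xi'|]\le2z$ and $\Pq[|\xi''|]\le2z\tau_{u,x}$.

Let $\rho\ge0$ and $A\ge1$ satisfy $\rho z\le1$ and $\rho(1\wedge z)\le Ae^{-2\eta u}$. If
$z\le1$, then $\rho\Pq[|\xi'|]\le2Ae^{-2\eta u}$. If $z>1$, then
$\rho\Pq[|\xi'|]\le(e^{\eta u}\rho)^{1/2}\le Ae^{-\eta u/2}$. In both cases,
\begin{equation}\label{one}
\rho\,\Pq[|\xi_{u,x,y}|]\le2Ae^{-\eta u/2}+2\rho z\,\tau_{u,x}.
\end{equation}

a) Take $\rho=r_t(u+1,y)$, so that $\rho z=\mu_t^H(S_u=x,S_{u+1}=y)$. We obtain
\[
\Pq[|M_t-M_{s,t}|]\le CA_te^{-\eta s/4}+2\sum_{u=s}^{t-1}\mu_t^H[\tau_{u,S_u}].
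\]
The left side is also at most $2$, and $(A_t)$ is tight. It is therefore enough to bound
$Q[\mu_t^H[\tau_{u,S_u}]]$ by a summable sequence that does not depend on $t$. By Lemma
\ref{L:site}, one bound is $CQ[(m_{u,0}\vee1)\tau_{u,0}]$, which is summable under
(\ref{L1}). A trivial bound is $(2u+1)^dQ[\tau_{u,0}]$, which is summable under (\ref{L2}).

b) Take $\rho=\sup_{t>u}r_t(u+1,y)$ and $A=\sup_tA_t$ in (\ref{one}). By (\ref{L2}),
$\sum_u\sum_{|x|\le u}\tau_{u,x}<\infty$, $Q$-a.s. So for $Q$-a.e.\ ${\bf q}$, the series
$\sum_{u,x,y}\sup_{t>u}r_t(u+1,y)|\xi_{u,x,y}|$ has finite $\Pq$-mean. Its tails dominate
(\ref{telescope}). \qed

\subsection{Proof of Theorem \ref{T:order}}

{\it Proof of (a).} Take $H_t=\Z^d$. By Theorem \ref{T:unif}(c), (\ref{star}) holds with
$\eta=\Psi/4$ and a tight family $(A_t)$. Lemma \ref{L:early}(a) and (\ref{dom}) show that
$(M_t)$ is uniformly integrable. Since $P[M_t]=1$, only the lower bound in (\ref{tight})
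needs a proof.

Fix $\e>0$, and let $p_t({\bf q})=\Pq(M_t\ge1/2)$. For $K\ge1$,
\[
1=\Pq[M_t]\le\tfrac12+Kp_t+\Pq[M_t:M_t>K].
\]
By uniform integrability, we can fix $K$ such that $Q(p_t<1/(4K))\le\e$ for all $t$. Choose
$N$ with $(1-1/(4K))^N\le\e$. Let $\nu$ be the first time at which some site holds at least
$N$ particles, and let $X$ be the lexicographically first such site. Since
$Q[m]\ge e^\Psi>1$, families of size at least $2$ occur, and so $P(\nu<\infty)>0$. By Lemma
\ref{L:restart}, $\nu<\infty$ a.s.\ on survival. Fix $s_0$ with $P(\surv,\ \nu>s_0)\le\e$.

The environment seen from $(\nu,X)$ is independent of $\cF_\nu$. Given the environment, the
$N$ particles have independent progenies. So for $t\ge s_0$,
\[
P\big(\nu\le s_0,\ |B_t|<\tfrac12Z_t(\nu,X)\big)\le\sup_uQ[(1-p_u)^N]\le2\e .
\]
For $(s,x)\ge0$, the variable $\ln Z_t-\ln Z_t(s,x)-\ln Z_{s,x}$ is non-negative and has
mean at most $Cs$. Hence there is $\delta>0$ such that, for each $t\ge s_0$, with
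probability at least $1-\e$ we have $Z_t(s,x)\ge2\delta Z_t$ for all $(s,x)\ge0$ with
$s\le s_0$. Thus $P(\surv,\ M_t<\delta)\le4\e$ for $t\ge s_0$. After decreasing $\delta$,
this also holds for $t<s_0$. As $P(\surv)>0$, we get (\ref{tight}).

It remains to prove the equivalence. Suppose that $\mu_t(S_1=e_1)$, and hence $r_t(1,e_1)$,
converges in probability. By symmetry and shift invariance, so does every ratio
$Z_t(s+1,y)/Z_t(s,x)$ with $|y-x|=1$, and so does every $r_t(s,x)$. By (\ref{dom}), each
$M_{s,t}$ converges in $L^1(P)$ as $t\to\infty$. By Lemma \ref{L:early}(a), $(M_t)$ is Cauchy
in $L^1(P)$. Conversely, if $M_t$ converges in probability, then it converges in $L^1(P)$.
So $\mu_t(S_1=e_1)=\Pq[M_t:B_{1,e_1}\ne\emptyset]$ converges in $L^1(Q)$.

\step{Proof of (b).} We use the size-biasing method of \cite{LPP95}, with either choice of
$H_t$. Let $\widehat P_t=M_t\cdot P$, and mark uniformly one of the particles counted in
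$M_t$. Under $\widehat P_t$, the environment has law $Q$. Given ${\bf q}$, the ancestral path
$S$ of the marked particle has law $\mu_t^H$. Given ${\bf q}$ and $S$, the numbers of children
$K_s$, $s<t$, of its ancestors are independent, with laws $kq_{s,S_s}(k)/m_{s,S_s}$. Since
siblings are born at the same site,
\[
M_{s+1,t}\ge K_s\,r_t(s+1,S_{s+1}).
\]
Let $\lambda=2(Q[m]\vee1)$. Then
\[
\widehat P_t\big(r_t(s,S_s)\le\lambda^{-s}\big)
=\sum_xQ\big[Z_{s,x}r_t(s,x):r_t(s,x)\le\lambda^{-s}\big]\le\lambda^{-s}Q[Z_s]\le2^{-s}.
\]
Now condition on $S$, on the environment outside $(s,S_s)$, and on $(K_u)_{u\ne s}$. By Lemma
\ref{L:site}, the conditional probability that $K_s>\lambda^{2(s+1)}$ is at least
\[
c\,Q\Big[(1+m)^{-1}\sum_{k>\lambda^{2(s+1)}}kq(k)\Big].
\]
By assumption, the sum of these numbers over $s$ diverges. So, for fixed $s_0$, with
$\widehat P_t$-probability tending to $1$ we have $K_s>\lambda^{2(s+1)}$ for some
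$s\in[s_0,t)$. Consequently, $\cA_t=\{\max_{s\le t}M_{s,t}\ge\lambda^{s_0}\}$ satisfies
$\limsup_t\widehat P_t(\cA_t^c)\le2^{-s_0}$. By Doob's inequality under $\Pq$,
$P(\cA_t)\le\lambda^{-s_0}$. Therefore
\[
\limsup_tP[M_t\wedge1]\le\limsup_t\big(P(\cA_t)+\widehat P_t(\cA_t^c)\big)\le2^{1-s_0},
\]
and we let $s_0\to\infty$. \qed

\subsection{Proof of Theorem \ref{T:limit}}

By Theorem \ref{T:cone}, $\psi$ is $C^1$ on $(-1,1)$, so Theorem \ref{T:JR} applies in every
direction. Note that $F(0)=\{\psi=\Psi\}$. We write $r_{t,y}$ and $\mu_{t,y}$ for $r_t$ and
$\mu^H_t$ when $H_t=\{y\}$.

\begin{lemma}\label{L:trap}
Suppose that $\psi>0$ on $F(\theta)$. There are a neighborhood $V$ of $F(\theta)$, a constant
$\eta>0$ and a $Q$-a.s.\ finite $A$ such that
\[
r_{t,y}(s,x)\,(1\wedge Z_{s,x})\le Ae^{-2\eta s}
\]
for all $(s,x)\ge0$ and $(t,y)\ge0$ with $s\le t$ and $y/t\in V$.
\end{lemma}

Proof: For $\vartheta\in(-1,1)$, let $\pi^\vartheta_s(x)=Z_{s,x}e^{-b^\vartheta(s,x)}$. By
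Theorem \ref{T:JR}(a), this is the limit of $\mu_{n,y_n}(S_s=x)$ when $y_n/n\to\vartheta$. So
$\pi_s^\vartheta$ is a probability, and
\begin{equation}\label{gibbs}
\pi_s^\vartheta(x)=\sum_y\pi_t^\vartheta(y)\,\mu_{t,y}(S_s=x),\qquad s\le t.
\end{equation}
By Lemma \ref{L:conc}(c), a.s.\ $\ln Z_{s,x}=s\psi(x/s)+o(s)$ uniformly in $x$. Combine this
with Theorem \ref{T:JR}(b). For any neighborhood of $F(\vartheta)$, the
$\pi_s^\vartheta$-mass of the $x$ with $x/s$ outside it decays exponentially in $s$, at a
deterministic rate.

Write $F(\theta)=[\alpha,\beta]$. Choose $\delta>0$ such that $[\alpha-\delta,\beta+\delta]$ is
contained in $(-1,1)$ and $\psi>0$ on it. Since $\psi'$ is continuous, there is $\theta_+$ with
$\psi'(\beta+\delta)<\psi'(\theta_+)<\psi'(\beta)$. Then
$F(\theta_+)\subset(\beta,\beta+\delta)$. Likewise, choose $\theta_-$ with
$F(\theta_-)\subset(\alpha-\delta,\alpha)$. Let $V$ be a closed interval strictly between
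$F(\theta_-)$ and $F(\theta_+)$ that contains $F(\theta)$ in its interior.

For $x<x'$ and $y<y'$, paths from $(s,x)$ to $(t,y')$ and from $(s,x')$ to $(t,y)$ must meet.
Exchanging them after their first meeting gives
\[
Z((s,x),(t,y'))\,Z((s,x'),(t,y))\le Z((s,x),(t,y))\,Z((s,x'),(t,y')).
\]
Hence the law of $S_s$ under $\mu_{t,y}$ is stochastically increasing in $y$. For all large
$t$ and all $y$ with $y/t\in V$, we have $\pi_t^{\theta_+}([y,\infty))\ge1/2$. Then
(\ref{gibbs}) gives
\[
\mu_{t,y}\big(S_s\ge(\beta+\delta)s\big)\le2\pi_s^{\theta_+}\big([(\beta+\delta)s,\infty)\big)
\le Ae^{-2\eta s}
\]
for suitable $\eta$ and $A$. The same bound holds for $\mu_{t,y}(S_s\le(\alpha-\delta)s)$.
Since $r_{t,y}(s,x)Z_{s,x}=\mu_{t,y}(S_s=x)$, this proves the claim when
$x/s\notin[\alpha-\delta,\beta+\delta]$. On that interval $\psi$ is bounded below by a positive
constant, so there $r_{t,y}(s,x)\le1/Z_{s,x}\le Ae^{-2\eta s}$. The finitely many remaining
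values of $t$ are absorbed in $A$. \qed

{\bf End of the proof of Theorem \ref{T:limit}:} In the local case $H_t=\{y_t\}$, Lemma
\ref{L:trap} and Theorem \ref{T:JR}(a) show that, $Q$-a.s.,
\begin{equation}\label{both}
\text{(\ref{star}) holds with }\sup_tA_t<\infty,\qquad\text{and}\qquad
r_t(s,x)\to e^{-b^\theta(s,x)}\ \text{ for all }(s,x)\ge0 .
\end{equation}
We check that (\ref{both}) also holds for $H_t=\Z$, with $\theta=0$. In this case
\[
r_t(s,x)=\sum_y\mu_t(S_t=y)\,r_{t,y}(s,x),\qquad r_{t,y}(s,x)\le1/Z_{s,x}.
\]
By Lemma \ref{L:conc}(c), for every neighborhood $V$ of $F(0)$, the mass $\mu_t(S_t/t\notin V)$
a.s.\ decays exponentially in $t$, at a deterministic rate. As $s\le t$, the first part of
(\ref{both}) follows from Lemma \ref{L:trap}. The second part follows from Theorem
\ref{T:JR}(a), which holds for all sequences at once, by letting $V$ shrink slowly with $t$.

By (\ref{both}) and (\ref{dom}), for each $s$,
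\[
M_{s,t}\longrightarrow M^\theta_s:=\sum_x|B_{s,x}|\,e^{-b^\theta(s,x)}\qquad(t\to\infty),
\]
a.s.\ and in $L^1(P)$. The sequence $(M_s^\theta)$ is a non-negative $\Pq$-martingale. Let
$M(\theta)$ be its limit. By Lemma \ref{L:early}(a), $M_t$ converges in $L^1(P)$, and its limit
is also the $L^1$ limit of $M_s^\theta$, that is, $M(\theta)$. Under (\ref{L2}), Lemma
\ref{L:early}(b) gives a.s.\ convergence. Since $\Pq[M_t]=1$, we get $\Pq[M(\theta)]=1$, $Q$-a.s.

Clearly $M(\theta)=0$ on extinction. By Theorem \ref{T:JR}(a), $b^\theta(a+\cdot)-b^\theta(a)$ is
the function $b^\theta$ of the environment shifted by $a$. So if there is a particle at
$a=(s,x)$, then $M(\theta)\ge e^{-b^\theta(a)}M'$, where $M'$ is the variable $M(\theta)$ built
from the descendants of that particle. Hence $P(M(\theta)>0|\cF_s)\ge P(M(\theta)>0)>0$ on
$\{B_s\ne\emptyset\}$. By Lemma \ref{L:restart}, $M(\theta)>0$ a.s.\ on survival. \qed

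\section{Appendix}

\subsection{Proof of Lemma \ref{L:conc}(a)}

This is the argument of \cite[Section 5.2]{CY11}. Let $X_j$ be obtained from $X$ by replacing all
the $m_{j,x}$ by $1$. Then $e^{X-X_j}$ is a convex combination of the $m_{j,x}$, with coefficients
that depend only on the other times. By Jensen's inequality, the conditional mean of
$e^{|X-X_j|}$ given the other times is at most $A=Q[m+m^{-1}]$. Let $\mathcal G_j$ be generated by
the environment up to time $j$. The $n$ martingale differences of $X$ are
\[
D_j=Q[X-X_j|\mathcal G_j]-Q[X-X_j|\mathcal G_{j-1}].
\]
By Jensen's inequality again, $Q[e^{|D_j|}|\mathcal G_{j-1}]\le A^2$. Hence
$Q[e^{\lambda D_j}|\mathcal G_{j-1}]\le1+C\lambda^2$ for $|\lambda|\le1/2$, and we iterate. The
moment bound follows by taking $\lambda=\pm1/(2\sqrt n)$. \qed

\subsection{Proof of Lemma \ref{L:conc}(b) and (c)}

We show that
\begin{equation}\label{mean}
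0\le\Lambda(n,x)-Q[\ln Z_{n,x}]\le Cn^{3/4}\quad\text{for all }(n,x)\ge0 .
\end{equation}
Then (b) and (c) follow from (a), with $\lambda=\pm1/(2\sqrt n)$ and $\lambda=\pm1/(2\sqrt N)$
respectively, and a union bound over polynomially many points. The first inequality in
(\ref{mean}) is (\ref{Lambda}). For the second we use a convex hull approximation, an idea due to
Alexander \cite{Al97}.

Let $\psi_k$ be the least concave function on $\Delta$ such that $k\psi_k(x/k)\ge Q[\ln Z_{k,x}]$
for all $(k,x)\ge0$. Decompose $Z_{jk,y}$ according to the positions at times $k,2k,\dots,jk$.
There are at most $(2k+1)^{dj}$ terms, and the logarithm of each has mean at most
$jk\psi_k(y/jk)$. We use Jensen's inequality, the bound $(\sum_iz_i)^\lambda\le\sum_iz_i^\lambda$,
and (a), with $\lambda=1/(2\sqrt k)$:
\[
Q[\ln Z_{jk,y}]\le\lambda^{-1}\ln Q[Z_{jk,y}^\lambda]
\le jk\psi_k(y/jk)+C\lambda jk+\lambda^{-1}dj\ln(2k+1).
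\]
Letting $j\to\infty$ gives $\psi\le\psi_k+Ck^{-1/3}$ at all rational points of $\Delta$.

By Carath\'eodory's theorem, there are $d+2$ points $(k,x_i)\ge0$ and reals $\alpha_i\ge0$ with
\[
(n,x)=\sum_i\alpha_i(k,x_i),\qquad n\psi_k(x/n)=\sum_i\alpha_iQ[\ln Z_{k,x_i}].
\]
The remainder $a=\sum_i(\alpha_i-\lfloor\alpha_i\rfloor)(k,x_i)$ belongs to $\LL$, satisfies
$a\ge0$, and has time coordinate at most $(d+2)k$. Since $|Q[\ln Z_{t,y}]|\le Ct$ for all
$(t,y)\ge0$, superadditivity gives
\[
Q[\ln Z_{n,x}]\ge n\psi_k(x/n)-Ck\ge\Lambda(n,x)-Cnk^{-1/3}-Ck .
\]
Taking $k=\lceil n^{3/4}\rceil$ proves (\ref{mean}). \qed

\end{document}
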